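\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\title{Equidistribution of square orbits in rigid dynamical systems:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kasprzak proved that every square orbit $(T^{k^2}x)$ of a uniquely ergodic system $(X,T)$ equidistributes, provided that
\[
\max_{t<q_{n+1}^{4/5}}\sup_{x\in X}d(x,T^{tq_n}x)=o(1)
\]
for an increasing sequence $(q_n)$ whose consecutive terms are coprime. We give a short proof of this theorem which uses no exponential sums and no Fourier analysis. Its arithmetic part is a count of the solutions of a linear congruence, followed by one application of the Cauchy--Schwarz inequality. With a different choice of parameters, the same proof lowers the exponent from $4/5$ to $2/3$.
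\end{abstract}

\section{Introduction}

\subsection{Ergodic averages along squares}

Let $T$ be a homeomorphism of a compact metric space $(X,d)$, and let $f\in C(X)$. This note concerns the behaviour of
\begin{equation}\label{avg}
\frac1N\sum_{k<N}f(T^{k^2}x)
\end{equation}
at every point $x\in X$. By a theorem of Bourgain \cite{bourgain}, these averages converge almost everywhere with respect to any invariant probability measure. Exceptional points can occur even when there is only one such measure, as shown by the examples of Pavlov \cite{pavlov} and of Kanigowski, Lema\'nczyk and Radziwi\l\l{} (\cite{KLR}, Section 11). There are no exceptional points for rotations, by the work of Weyl \cite{weyl}, or more generally for nilsystems, by the work of Leibman \cite{leibman}.

In \cite{K}, Kasprzak showed that a quantitative form of rigidity also forces \eqref{avg} to converge everywhere. This gave the first weakly mixing systems with all square orbits equidistributed. Related questions for Toeplitz systems are treated in \cite{K2}.

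The proof in \cite{K}, which is the only earlier one we know of, rests on an asymptotic formula for the number of squares from a short interval whose residues modulo $q$ lie in a given short arithmetic progression (\cite{K}, Lemma 2; the quadratic case is credited there to Radziwi\l\l). That formula is obtained from smooth cutoffs, two applications of Poisson summation and a bound for complete exponential sums. Our aim is to show that the dynamical theorem needs none of these tools.

\subsection{Main results}

We give a new proof of the main theorem of \cite{K}.

\begin{thm}[\cite{K}, Theorem 1]\label{main}
Let $(X,T)$ be uniquely ergodic, with invariant probability measure $\mu$. Suppose that positive integers $q_1<q_2<\ldots$ satisfy $\gcd(q_n,q_{n+1})=1$ for all $n$, and that
\begin{equation}\label{rigid}
\max_{t<q_{n+1}^{4/5}}\sup_{x\in X}d(x,T^{tq_n}x)=o(1).
\end{equation}
Then for every $f\in C(X)$ the averages \eqref{avg} converge to $\int_X f\,d\mu$, uniformly in $x\in X$.
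\end{thm}

From \cite{K} we keep the idea of using two consecutive rigidity times: $q_n$ to reduce times modulo $q_n$, and $q_{n-1}$ to spread the residues along a progression. We then also replace $k$ by $k+l$, as in the method of Weyl and van der Corput, and measure time from the moving origin $k^2$. The time elapsed is
\[
(k+l)^2+tq_{n-1}-k^2=2kl+l^2+tq_{n-1},
\]
which is \emph{linear} in $k$. It is enough to know that, as $l$ and $t$ vary, this quantity is nearly uniform modulo $q_n$ for \emph{most} $k$. Because of the linearity, a second moment in $k$ proves this in a few lines.

Second moment arguments of this kind are well known. For a prime modulus, ours is the computation of the variance of the number of lines from a given family that pass through a point. Murphy and Petridis \cite{MP} use this computation to prove Vinh's incidence bound \cite{vinh}, and they trace it to Bourgain, Katz and Tao \cite{BKT}. It also underlies the leftover hash lemma \cite{ILL,IZ}, and Cilleruelo \cite{cilleruelo} used related counts to replace exponential sums in distribution problems over finite fields. Our contribution is the reduction of Theorem \ref{main} to such a count. For composite moduli, the average over $t$ compensates for the fact that two lines may meet in many points.

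The estimates leave some room, and in Section \ref{exponent} we use it to weaken the hypothesis.

\begin{thm}\label{better}
Theorem \ref{main} remains true when the exponent $4/5$ in \eqref{rigid} is replaced by $2/3$.
\end{thm}

\subsection{Open questions}

We do not know whether $2/3$ is more than a limitation of the method.

\begin{question}
What is the infimum of the exponents that can replace $4/5$ in Theorem \ref{main}?
\end{question}

\section{Notation and facts}

A condition such as $k<N$ on a summation index, or under a maximum, means that $k$ is an integer with $0\leqslant k<N$. We put $\gcd(0,q)=q$. Recall that a congruence $ak\equiv b\pmod q$ has at most $\gcd(a,q)$ solutions $k<q$.

The only input from ergodic theory is the standard characterization of unique ergodicity.

\begin{fact}[\cite{walters}, Theorem 6.19]\label{ue}
If $(X,T)$ is uniquely ergodic with invariant probability measure $\mu$, and $f\in C(X)$, then $\frac1q\sum_{r<q}f(T^ry)\to\int_Xf\,d\mu$ as $q\to\infty$, uniformly in $y\in X$.
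\end{fact}

The next fact is used for Theorem \ref{better} only.

\begin{fact}[\cite{HW}, Theorem 315]\label{divisor}
The number $\tau(q)$ of divisors of $q$ is $o(q^{\delta})$ for every $\delta>0$.
\end{fact}

\section{Rigidity and square orbits}

\subsection{Main result}

We begin with the count.

\begin{lem}\label{count}
Let $p,q,L,H,N$ be positive integers with $\gcd(p,q)=1$. For integers $k$ and $r$, let $\nu_k(r)$ be the proportion of the $LH$ pairs $(l,t)$ with $l<L$ and $t<H$ for which
\[
2kl+l^2+tp\equiv r\pmod q.
\]
Then the quantity
\[
\Delta=\frac1N\sum_{k<N}\sum_{r<q}\abs{\nu_k(r)-\frac1q}
\]
satisfies
\begin{equation}\label{delta}
\Delta^2\leqslant\left(1+\frac qN\right)\frac{1}{L^2H}\sum_{l,l'<L}\gcd\bigl(2(l-l'),q\bigr)
\leqslant\left(1+\frac qN\right)\frac{q+2L^2}{LH}.
\end{equation}
\end{lem}

\begin{proof}
Since $\nu_k$ is $q$-periodic in $k$, and $[0,N)$ is covered by at most $N/q+1$ periods, the Cauchy--Schwarz inequality gives
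\[
\Delta^2\leqslant\frac qN\sum_{k<N}\sum_{r<q}\left(\nu_k(r)-\frac1q\right)^2
\leqslant\left(1+\frac qN\right)\sum_{k<q}\sum_{r<q}\left(\nu_k(r)-\frac1q\right)^2.
\]
As $\sum_{r<q}\nu_k(r)=1$, the last double sum equals $Z/(LH)^2-1$, where $Z$ is the number of solutions of
\begin{equation}\label{cong}
2(l-l')k+l^2-l'^2+tp\equiv t'p\pmod q
\end{equation}
in $k<q$, $\;l,l'<L$ and $t,t'<H$.

Fix $l,l',t$ and put $m=\gcd(2(l-l'),q)$. Modulo $m$ the term containing $k$ vanishes and $p$ is invertible, so \eqref{cong} determines $t'$ modulo $m$. This leaves at most $H/m+1$ values of $t'$. For each of them, \eqref{cong} has at most $m$ solutions $k$. Hence there are at most $H+m$ pairs $(t',k)$, and summing over $l,l',t$ we get
\[
Z\leqslant (LH)^2+H\sum_{l,l'<L}\gcd\bigl(2(l-l'),q\bigr).
\]
This proves the first inequality in \eqref{delta}. The second holds because the greatest common divisor is $q$ when $l=l'$ and at most $2L$ otherwise.
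\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\int_Xf\,d\mu=0$ and $\abs f\leqslant1$. The numbers
\[
\varepsilon_n=\max_{t<q_{n+1}^{4/5}}\sup_{y\in X}\abs{f(T^{tq_n}y)-f(y)},
\qquad
\eta_n=\sup_{y\in X}\abs{\frac1{q_n}\sum_{r<q_n}f(T^ry)}
\]
tend to $0$, the first by \eqref{rigid} and uniform continuity of $f$, and the second by Fact \ref{ue}. Fix $x\in X$ and write $g(i)=f(T^ix)$.

Given a large $N$, choose $n$ with $q_n^{4/5}\leqslant N<q_{n+1}^{4/5}$, so that $n\to\infty$ as $N\to\infty$. Put
\[
p=q_{n-1},\qquad q=q_n,\qquad L=\lfloor q^{1/2}\rfloor,\qquad H=\lfloor q^{4/5}/2\rfloor,
\]
and let $\nu_k$ and $\Delta$ be as in Lemma \ref{count}.

For $k<N$, $l<L$ and $t<H$, divide with remainder:
\[
2kl+l^2+tp=sq+r,\qquad 0\leqslant r<q.
\]
Once $q\geqslant16$, we have
\[
0\leqslant s\leqslant \frac{2N}{\sqrt q}+1+t\leqslant\frac N2+H\leqslant N<q_{n+1}^{4/5}.
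\]
We also have $t<q_n^{4/5}$ and $(k+l)^2+tq_{n-1}=k^2+r+sq_n$. Therefore
\begin{equation}\label{close}
\abs{g\bigl((k+l)^2\bigr)-g(k^2+r)}\leqslant\varepsilon_{n-1}+\varepsilon_n.
\end{equation}
For fixed $k$, the remainder $r$ has distribution $\nu_k$ as $(l,t)$ varies. Averaging \eqref{close} over $l$ and $t$, and then comparing $\nu_k(r)$ with $1/q$, we obtain
\begin{align*}
\abs{\frac1L\sum_{l<L}g\bigl((k+l)^2\bigr)}
&\leqslant\varepsilon_{n-1}+\varepsilon_n+\abs{\sum_{r<q}\nu_k(r)\,g(k^2+r)}\\
&\leqslant\varepsilon_{n-1}+\varepsilon_n+\eta_n+\sum_{r<q}\abs{\nu_k(r)-\frac1q}.
\end{align*}
Now average over $k<N$. Replacing $k$ by $k+l$ changes $\sum_{k<N}g(k^2)$ by at most $2L$, so
\begin{equation}\label{final}
\abs{\frac1N\sum_{k<N}g(k^2)}\leqslant\frac{2L}N+\varepsilon_{n-1}+\varepsilon_n+\eta_n+\Delta.
\end{equation}
Here $L/N\leqslant q^{-3/10}$, and Lemma \ref{count} gives
\[
\Delta^2\leqslant\bigl(1+q^{1/5}\bigr)\frac{3q}{LH}=O\bigl(q^{-1/10}\bigr).
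\]
Thus the right-hand side of \eqref{final}, which does not depend on $x$, tends to $0$.
\end{proof}

\subsection{A comment on the exponent}\label{exponent}

To reach the exponent $2/3$ we take $L$ larger and bound the greatest common divisors on average. As in \cite{K}, we also use the triangle inequality to lengthen the range of $t$ in the rigidity condition.

\begin{proof}[Proof of Theorem \ref{better}]
Let $f$, $g$ and $\eta_n$ be as above, fix a positive integer $C$, and now put
\[
\varepsilon_n=\max_{t<4Cq_{n+1}^{2/3}}\sup_{y\in X}\abs{f(T^{tq_n}y)-f(y)}.
\]
For large $n$, every $t$ in this range is a sum of $8C$ nonnegative integers smaller than $q_{n+1}^{2/3}$. Hence $\varepsilon_n\to0$ by the hypothesis and the triangle inequality.

Given a large $N$, choose $n$ with $Cq_n^{2/3}\leqslant N<Cq_{n+1}^{2/3}$, and take $p=q_{n-1}$, $q=q_n$ and $L=H=\lfloor q^{2/3}\rfloor$. In the division with remainder we now have
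\[
s\leqslant 2N+L+H\leqslant4N<4Cq_{n+1}^{2/3}
\qquad\text{and}\qquad t<q_n^{2/3},
\]
so \eqref{close} and \eqref{final} hold as before.

Each divisor $m$ of $q$ has at most $L/m$ multiples in $[1,L]$, so $\sum_{h=1}^{L}\gcd(h,q)\leqslant L\tau(q)$. Together with Fact \ref{divisor}, this gives
\[
\sum_{l,l'<L}\gcd\bigl(2(l-l'),q\bigr)\leqslant Lq+4L^2\tau(q)=(1+o(1))Lq.
\]
By the first inequality in \eqref{delta},
\[
\Delta^2\leqslant\left(1+\frac{q^{1/3}}C\right)(1+o(1))\,q^{-1/3}=\frac1C+o(1).
\]
Since $L/N\leqslant1/C$, the right-hand side of \eqref{final} is at most $2/C+C^{-1/2}+o(1)$, independently of $x$. As $C$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
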